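# The simplicial volume of arbitrary 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the locally finite simplicial volume of every orientable 3-manifold without boundary, with no assumption of compactness, tameness or irreducibility. It is finite exactly when the manifold can be cut along spheres and tori into Seifert fibred pieces and finitely many hyperbolic pieces. It then equals the least total hyperbolic volume of such a decomposition, divided by $v_3$. Hence every finite value is the simplicial volume of a closed 3-manifold, which completes the determination of the spectrum of locally finite simplicial volume. The simplicial volume vanishes exactly on graph manifolds.

## 1 Introduction

The simplicial volume $\|M\|\in[0,\infty]$ of an oriented connected manifold $M$ without boundary is the infimum of the $\ell^1$-norms of its locally finite real fundamental cycles [Gr]. We write $\mathrm{SV}(d)$ for the set of its values on closed $d$-manifolds, and $\mathrm{SV}^{\mathrm{lf}}(d)$ for the set of its values on all $d$-manifolds.

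Heuer and Löh proved that $\mathrm{SV}(d)$ is dense in $\mathbb R_{\ge0}$ for $d\geq4$ [HL1]. They deduced that $\mathrm{SV}^{\mathrm{lf}}(d)=[0,\infty]$ in these dimensions [HL2]. In dimensions at most 2 the spectrum follows from the classification of manifolds. Dimension 3 was left open.

For closed 3-manifolds, geometrisation shows that $v_3\cdot\|M\|$ is the total volume of the hyperbolic pieces of $M$, where $v_3$ is the volume of the regular ideal tetrahedron. In particular, $\mathrm{SV}(3)$ has a gap at zero. No further finite values occur for tame manifolds [HL2]. Bargagnati and Frigerio proved the same for irreducible manifolds [BF].

The general case does not reduce to the irreducible one, because an open 3-manifold need not be a locally finite connected sum of prime manifolds [Sc, Ma1]. This fails even for open graph manifolds [Ma2]. We show that finite simplicial volume nevertheless forces a geometric decomposition.

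A *toral manifold* is a compact oriented 3-manifold $X$ whose boundary components are spheres or tori. We write $\widehat X$ for the result of filling the spheres with balls. A *toral decomposition* of $M$ is a locally finite cover by connected toral submanifolds, the *pieces*, such that any two pieces meet in a union of common boundary components. It is *geometric* if for every piece $X$ the manifold $\widehat X$ is Seifert fibred or hyperbolic. Here "hyperbolic" means that the interior has a complete hyperbolic metric of finite volume. The *volume* of a geometric decomposition is the sum of these hyperbolic volumes.

**Theorem A** (volume formula; Section 6.1). *Let $M$ be an oriented connected 3-manifold without boundary. Then*
$$v_3\cdot\|M\|=\min\{\operatorname{vol}\mathcal D\mid \mathcal D\text{ is a geometric decomposition of }M\},$$
*where $\min\emptyset=\infty$. The minimum is attained by every geometric decomposition whose hyperbolic pieces have $\pi_1$-injective boundary in $M$. If $\|M\|<\infty$, then such a decomposition exists, with finitely many hyperbolic pieces and finitely many boundary spheres.*

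**Theorem B** (spectrum; Section 6.2). *We have $\mathrm{SV}^{\mathrm{lf}}(3)=\mathrm{SV}(3)\cup\{\infty\}$. In particular, the Weeks manifold has the least non-zero simplicial volume among all orientable 3-manifolds without boundary.*

A possibly non-compact 3-manifold is a *graph manifold* if it has a toral decomposition into Seifert fibred pieces without boundary spheres. The tori are allowed to be compressible.

**Theorem C** (vanishing and finiteness; Section 6.2). *Let $M$ be an oriented connected 3-manifold without boundary.*

1. *We have $\|M\|=0$ if and only if $M$ is a graph manifold.*
2. *We have $\|M\|<\infty$ if and only if there is a compact submanifold $N$, bounded by tori, such that $M\setminus\operatorname{int}N$ is a graph manifold.*

It follows that graph manifolds are preserved by proper maps of non-zero degree. It also follows that simplicial volume detects the vanishing and the finiteness of minimal volume in dimension 3 (Section 6.3).

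All our results concern dimension 3. The broader question raised in [HL1], whether curvature conditions restore a gap for closed manifolds of higher dimension, is not resolved here (Section 6.4).

### Method

We identify two topological obstructions and show that there are no others. For a toral manifold $X$, let $\operatorname{vol}X$ be the total volume of the hyperbolic pieces in the geometrisation of $\widehat X$.

**Theorem D** (Section 6.1). *For an oriented connected 3-manifold $M$ without boundary, the following are equivalent.*

1. *The simplicial volume of $M$ is finite.*
2. *The following two conditions hold.*
   - **(E)** *Every compact subset of $M$ lies in the interior of a toral submanifold.*
   - **(B)** *For every compact set $K\subset M$ and every open set $V\supset K$, the numbers $\operatorname{vol}X$ are bounded as $X$ ranges over the toral submanifolds contained in $M\setminus V$ whose boundary is $\pi_1$-injective in $M\setminus K$.*
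3. *There is a geometric decomposition of $M$ with finitely many hyperbolic pieces.*

The plan of exhausting $M$ by toral submanifolds and gluing cycles along their boundaries comes from the irreducible case [BF]. Compressing the boundary of an exhaustion away from a compact set is also classical [BT].

The difficulty is that compressions which remove hyperbolic pieces can also remove parts of the submanifold. Later compressions may then pass through the removed parts, and the resulting submanifolds need not exhaust $M$. We therefore compress twice. The first sequence of compressions shows only that a certain relative homology class has semi-norm zero. The second sequence takes place further out and leaves a prescribed compact set untouched. It provides a continuous map that carries the vanishing to a submanifold containing this compact set (Proposition 5.6).

### Organisation of this article

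Section 2 recalls the results on simplicial volume that we use. Section 3 contains cut-and-paste estimates for toral submanifolds. In Section 4 we derive (E) and (B) from finiteness of the simplicial volume. In Section 5 we construct a geometric decomposition from (E) and (B). The main theorems and their applications are proved in Section 6.

## 2 Simplicial volume

Manifolds are smooth, second countable and oriented. Toral manifolds may be disconnected or empty. Homology has real coefficients unless stated otherwise. A subspace $A\subset Y$ is called *injective in $Y$* if the inclusion of every component of $A$ is $\pi_1$-injective.

### 2.1 The $\ell^1$-semi-norm and locally finite cycles

For a singular chain $c=\sum_\sigma a_\sigma\sigma$, put $|c|_1=\sum_\sigma|a_\sigma|$. For $\alpha\in H_n(Y,A)$, let $\|\alpha\|_1$ be the infimum of $|c|_1$ over the relative cycles $c$ representing $\alpha$. Maps of pairs do not increase this semi-norm. For a compact manifold $X$ we abbreviate
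$$\|X\|:=\bigl\|[X,\partial X]\bigr\|_1 .$$

A possibly infinite chain in a manifold $M$ is *locally finite* if every compact set meets only finitely many of its simplices. If $M$ has no boundary, then $\|M\|$ is the infimum of $|z|_1$ over the locally finite cycles $z$ representing the fundamental class.

Let $z$ be such a cycle in a 3-manifold and let $K\subset M$ be compact. We denote by $z^K$ the finite sum of those terms of $z$ whose simplices meet $K$. The chain $\partial z^K=-\partial(z-z^K)$ lies in $M\setminus K$, and $z^K$ represents the orientation class in $H_3(M,M\setminus K)$.

### 2.2 Amenable subspaces

**Theorem 2.1.**

1. (Equivalence theorem [Gr], [BBF+, Corollary 6].) *Let $(Y,A)$ be a countable CW-pair such that all components of $A$ have amenable fundamental group. For $\alpha\in H_3(Y,A)$ and $\varepsilon>0$ there is a relative cycle $c$ representing $\alpha$ with $|c|_1\le\|\alpha\|_1+\varepsilon$ and $|\partial c|_1\le\varepsilon$.*
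2. (Uniform boundary condition [MM].) *If $S$ is a sphere or a torus, there is $\kappa_S\geq1$ such that every null-homologous 2-cycle $z$ in $S$ bounds a chain $b$ in $S$ with $|b|_1\le\kappa_S|z|_1$.*
3. (Graphs of spaces [BBF+, Theorem 1].) *Let $Y$ be a finite graph of connected countable CW-complexes, with vertex spaces $Y_v$. Suppose that the edge spaces have amenable fundamental group and that their attaching maps are $\pi_1$-injective. Then $H_3(\coprod_vY_v)\to H_3(Y)$ preserves the $\ell^1$-semi-norm.*

Part 3 is the dual form of the cited theorem. That theorem extends any family of bounded classes of norm at most 1 on the vertex groups to a bounded class of norm at most 1 on the fundamental group of the graph of groups. One applies it to classes that realise the $\ell^1$-semi-norms [Fr, Lemma 6.1].

### 2.3 Toral manifolds

The next statement combines additivity [Gr], [BBF+, Theorem 3] with geometrisation [AFW, Chapter 1] and the computations of Gromov, Thurston and Soma [Gr, Th, So]. It also uses that connected sums of compact graph manifolds are graph manifolds [Wa].

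**Theorem 2.2.** *Let $X$ be a toral manifold.*

1. *If $X'$ is obtained by cutting $X$ along finitely many disjoint injective spheres and tori in its interior, then $\|X'\|=\|X\|$.*
2. *We have $\|X\|=\|\widehat X\|=\operatorname{vol}X/v_3$, and this number belongs to $\mathrm{SV}(3)$. There is a finite geometric decomposition of $X$ of volume $\operatorname{vol}X$ whose hyperbolic pieces have injective boundary in $X$.*
3. *We have $\|X\|=0$ if and only if $\widehat X$ is a graph manifold.*
4. *There is a universal constant $w>0$ such that $\|X\|<w$ implies $\|X\|=0$.*

The optimal constant $w$ is the simplicial volume of the Weeks manifold [GMM].

## 3 Toral submanifolds

From now on, $M$ is an oriented connected 3-manifold without boundary. We compare its simplicial volume with that of its toral submanifolds.

### 3.1 The ambient norm

**Definition 3.1.** Let $X\subset Y$ be toral submanifolds of $M$. Suppose that each component of $\partial X$ either is a component of $\partial Y$ or lies in $\operatorname{int}Y$. The *ambient norm* $\|X\|_Y$ is the $\ell^1$-semi-norm of the image of $[X,\partial X]$ in $H_3(Y,\partial X)$.

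We have $\|X\|_Y\le\|X\|$ and $\|Y\|_Y=\|Y\|$. If a continuous map $Y\to Y'$ restricts to the identity on $X$, then $\|X\|_{Y'}\le\|X\|_Y$.

**Lemma 3.2** (triangle inequalities). *Let $X_1,X_2\subset Y$ be as in Definition 3.1. Suppose that $X_1\cap X_2$ is a union of common boundary components, and put $X=X_1\cup X_2$. Then*
$$\|X\|_Y\le\|X_1\|_Y+\|X_2\|_Y\qquad\text{and}\qquad\|X_1\|_Y\le\|X\|_Y+\|X_2\|_Y.$$

*Proof.* The set $B=\partial X_1\cup\partial X_2$ is a disjoint union of spheres and tori, and $[X]=[X_1]+[X_2]$ in $H_3(Y,B)$. It therefore suffices to show that $H_3(Y,A)\to H_3(Y,B)$ preserves the semi-norm whenever $A$ is a union of components of $B$. This map does not increase the semi-norm. It is injective, because $H_3(B,A)=0$.

Let $\alpha\in H_3(Y,A)$ have image $\beta$, and let $\varepsilon>0$. By Theorem 2.1(1), we can represent $\beta$ by a chain $c$ with $|c|_1\le\|\beta\|_1+\varepsilon$ and $|\partial c|_1\le\varepsilon$. Since $\beta$ comes from $\alpha$, the part of $\partial c$ in $B\setminus A$ is null-homologous there. By Theorem 2.1(2), it bounds a chain $b$ in $B\setminus A$ with $|b|_1\le\kappa\varepsilon$, where $\kappa$ depends only on $B$.

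The chain $c-b$ is a relative cycle of $(Y,A)$ whose class maps to $\beta$. So it represents $\alpha$, and $\|\alpha\|_1\le\|\beta\|_1+(1+\kappa)\varepsilon$. ∎

### 3.2 An upper bound

The following gluing argument is standard; compare [BF].

**Proposition 3.3.** *If $(X_i)_{i\geq1}$ is a toral decomposition of $M$, then $\|M\|\le\sum_i\|X_i\|$.*

*Proof.* Let $\varepsilon>0$. Let $\kappa_i\ge1$ be an upper bound for the constants $\kappa_S$ of the components $S$ of $\partial X_i$. Choose relative fundamental cycles $c_i$ of $X_i$ with
$$|c_i|_1\le\|X_i\|+2^{-i}\varepsilon,\qquad|\partial c_i|_1\le2^{-i}\varepsilon/\kappa_i .$$
Every boundary component $S$ of a piece belongs to exactly two pieces $X_i$ and $X_j$, which induce opposite orientations on it. The part $z_S$ of $\partial c_i+\partial c_j$ in $S$ is therefore null-homologous. Choose a chain $b_S$ in $S$ with $\partial b_S=z_S$ and $|b_S|_1\le\kappa_S|z_S|_1$. Then
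$$\sum_S|b_S|_1\le\sum_i\kappa_i|\partial c_i|_1\le\varepsilon .$$
The chain $\sum_ic_i-\sum_Sb_S$ is a locally finite cycle of local degree one. Its norm is at most $\sum_i\|X_i\|+2\varepsilon$. ∎

### 3.3 A lower bound

**Proposition 3.4.** *Let $U\subset M$ be open, and let $X\subset U$ be a toral submanifold whose boundary is injective in $U$. Then every relative cycle $c$ representing the orientation class in $H_3(U,U\setminus X)$ satisfies $|c|_1\ge\|X\|$.*

*Proof.* Put $O=U\setminus\operatorname{int}X$. The image of the orientation class in $H_3(U,O)$ is the image of $[X,\partial X]$. Hence
$$c=c_0+o+\partial e,$$
where $c_0$ is a relative fundamental cycle of $X$, $o$ is a chain in $O$, and $e$ is a chain in $U$.

Let $Y$ be the union of two copies of $U$ along $O$, and mark chains in the second copy by a prime. Then $c-c'$ is a cycle in $Y$. It is homologous to $c_0-c_0'$, which is a fundamental cycle of the double $DX\subset Y$.

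The space $Y$ is obtained by gluing $O$ to $DX$ along $\partial X$. Discard the components of $Y$ that miss $DX$. What remains is a finite graph of spaces. Its vertex spaces are components of $DX$ and of $O$, and its edge spaces are the components of $\partial X$.

The surface $\partial X$ is injective in $O$ and in $X$, since it is injective in $U$. It is injective in $DX$, since $DX$ retracts onto $X$. Theorems 2.1(3) and 2.2(1) now give
$$2|c|_1\ge|c-c'|_1\ge\|DX\|=2\|X\|.\qquad∎$$

**Corollary 3.5.** *If $X\subset M$ is toral and $\partial X$ is injective in $M$, then $\|X\|\le\|M\|$.*

*Proof.* For every locally finite fundamental cycle $z$, apply Proposition 3.4 with $U=M$ and $c=z^X$. ∎

## 4 Consequences of finite simplicial volume

In this section, $M$ is non-compact and $z$ is a locally finite fundamental cycle with $|z|_1<\infty$. We verify the two conditions of Theorem D.

### 4.1 Toral exhaustions

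We use Gabai's theorem [Ga, Corollary 6.18]: on the second homology of a compact oriented 3-manifold, the $\ell^1$-semi-norm is twice the Thurston semi-norm. The latter takes integer values on integral classes. So an integral class of $\ell^1$-semi-norm less than 2 is represented by an embedded union of spheres and tori.

**Proposition 4.1.** *The manifold $M$ satisfies* (E).

*Proof.* Enlarge the given compact set to a compact connected submanifold $K$ with $|z-z^K|_1<1/2$. The cycle $\partial z^K$ then lies in $U=M\setminus K$ and has norm less than 2.

Let $e$ be an integral chain representing the orientation class in $H_3(M,U;\mathbb Z)$. The cycles $\partial e$ and $\partial z^K$ are homologous in $U$, and hence in some compact submanifold $Y\subset U$. By Gabai's theorem, the integral class of $\partial e$ in $Y$ is represented by an embedded surface $S\subset\operatorname{int}Y$ consisting of spheres and tori.

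After adding a chain in $Y$ to $e$, we may assume that $\partial e$ lies in $S$. The local degree of $e$ is then a locally constant function on $M\setminus S$. It equals 1 on $K$ and vanishes outside a compact set. Thus the component of $M\setminus S$ containing $K$ is relatively compact.

Remove from this component a thin open tubular neighbourhood of $S$. The result is a compact submanifold containing $K$ in its interior. Its boundary consists of parallel copies of components of $S$. ∎

### 4.2 Bounded volume away from a compact set

**Proposition 4.2.** *The manifold $M$ satisfies* (B).

*Proof.* Let $K\subset V$ be as in (B), and put $U=M\setminus K$. By excision, $H_3(V,V\setminus K)\to H_3(M,U)$ is an isomorphism. So we can write
$$z^K=a+b+\partial e$$
with finite chains $a$ in $V$, $b$ in $U$ and $e$ in $M$. The chain $y=(z-z^K)+b$ lies in $U$, is locally finite in $M$, and has finite norm. Moreover, $y+a=z-\partial e$ is a fundamental cycle of $M$.

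Let $X\subset M\setminus V$ be toral, with $\partial X$ injective in $U$. No simplex of $a$ meets $X$. Hence $c=(y+a)^X$ is a subsum of $y$ and lies in $U$. By excision, it represents the orientation class in $H_3(U,U\setminus X)$. Proposition 3.4 gives
$$\operatorname{vol}X=v_3\|X\|\le v_3|c|_1\le v_3|y|_1 .$$
The right-hand side does not depend on $X$. ∎

## 5 Compressions

We now construct geometric decompositions. If $N\subset\operatorname{int}N'$ are toral submanifolds of $M$, we write
$$N'-N:=N'\setminus\operatorname{int}N .$$
This is again a toral submanifold.

### 5.1 Compressing the boundary

**Lemma 5.1.** *Let $K\subset M$ be compact and let $N$ be toral with $K\subset\operatorname{int}N$.*

1. *If $\partial N$ is injective in $M\setminus K$, then so are $M\setminus N$ and $N\setminus K$.*
2. *Otherwise, there is an embedded disc $D\subset M\setminus K$ such that $D\cap\partial N=\partial D$ is an essential curve on a torus of $\partial N$.*

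*Proof.* Cutting $M\setminus K$ along $\partial N$ presents it as a graph of spaces. If all attaching maps are $\pi_1$-injective, then all vertex and edge spaces are injective in $M\setminus K$. This proves the first part.

In the situation of the second part, some attaching map is therefore not $\pi_1$-injective. The loop theorem [He], applied to the corresponding vertex space, provides the disc. ∎

**Lemma 5.2** (compression). *Let $K\subset M$ be compact and let $N$ be toral with $K\subset\operatorname{int}N$. Then there are a toral submanifold $N^*$ with $K\subset\operatorname{int}N^*$ and a compact set $L\supset N\cup N^*$ with the following properties.*

1. *The surface $\partial N^*$ is injective in $M\setminus K$.*
2. *There is a continuous map $r\colon N\to N^*$ that is the identity on $K$ and maps $N\setminus K$ into $N^*\setminus K$.*
3. *Suppose that $K$ is itself a toral submanifold, possibly empty. Then every toral submanifold $N'$ with $L\subset\operatorname{int}N'$ satisfies*
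$$\|N-K\|_{N'-K}=\|N^*-K\|_{N'-K}.$$

*Proof.* Suppose that $\partial N$ is not injective in $M\setminus K$. Let $D$ be a disc as in Lemma 5.1, with boundary on the torus $T$. Let $C$ be a regular neighbourhood of $T\cup D$, taken on the side of $T$ that contains $D$. Choose it so thin that it misses $K$ and the other components of $\partial N$.

The manifold $C$ is $T\times[0,1]$ with a 2-handle attached along a non-separating curve. So $C$ is a solid torus minus an open ball. In particular, $\|C\|=0$, and $\partial C=T\sqcup S$ for a sphere $S$. There are two cases.

- If $D$ lies outside $\operatorname{int}N$, put $N^1=N\cup C$. Here $N\cap C=T$. Let $N\to N^1$ be the inclusion.
- If $D\subset N$, let $N^1$ be the closure of $N\setminus C$. Here $N=N^1\cup C$ and $N^1\cap C=S$. Viewed from $S$, the manifold $C$ is $S\times[0,1]$ with a 1-handle attached. As $S$ is connected, $C$ retracts onto $S$. Extend this retraction by the identity to a map $N\to N^1$.

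In both cases $N^1$ is toral, contains $K$ in its interior, and has one boundary torus fewer than $N$. The map $N\to N^1$ is the identity on $K$ and maps $N\setminus K$ into $N^1\setminus K$.

We repeat this step. It produces a finite sequence $N=N^0,N^1,\dots,N^m=N^*$ whose last term satisfies (1). The composition of the maps satisfies (2).

Put $L=\bigcup_iN^i$. In the situation of (3), the manifolds $N^i-K$ and $N^{i+1}-K$ differ by a manifold $C$ as above, glued along one boundary component. Since $\|C\|_{N'-K}\le\|C\|=0$, Lemma 3.2 shows that their ambient norms in $N'-K$ agree. ∎

### 5.2 Saturated submanifolds

For the rest of Section 5, we assume that $M$ is non-compact and satisfies (E) and (B).

**Definition 5.3.** An *extension* of a toral submanifold $N$ is a toral submanifold $N'$ such that $N\subset\operatorname{int}N'$ and $\partial N'$ is injective in $M\setminus N$. We call $N$ *saturated* if $\|N'-N\|=0$ for every extension $N'$ of $N$.

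Every toral submanifold has an extension, by (E) and Lemma 5.2.

**Lemma 5.4.** *Every compact set $K\subset M$ lies in the interior of a saturated submanifold.*

*Proof.* By (E) and Lemma 5.2, there is a toral submanifold $N_0$ such that $K\subset\operatorname{int}N_0$ and $\partial N_0$ is injective in $M\setminus K$.

Let $\mathcal N$ be the set of toral submanifolds $N$ such that $N_0\subset\operatorname{int}N$ and $\partial N$ is injective in $M\setminus K$. By Lemma 5.1(1), it contains all extensions of $N_0$ and all extensions of its own members. In particular, it is non-empty.

Condition (B), with $V=\operatorname{int}N_0$, shows that
$$s:=\sup_{N\in\mathcal N}\|N-N_0\|$$
is finite. Choose $N\in\mathcal N$ with $\|N-N_0\|>s-w$.

Let $N'$ be an extension of $N$. The surface $\partial N$ is injective in $N'-N_0$, because the latter lies in $M\setminus K$. By additivity,
$$\|N'-N\|=\|N'-N_0\|-\|N-N_0\|<w .$$
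Theorem 2.2(4) gives $\|N'-N\|=0$. ∎

**Lemma 5.5.** *Every extension of a saturated submanifold is saturated.*

*Proof.* Let $N$ be saturated, let $N'$ be an extension of $N$, and let $N''$ be an extension of $N'$. By Lemma 5.1(1), $N''$ is an extension of $N$. So $\|N''-N\|=0$.

The surface $\partial N'$ is injective in $M\setminus N$, hence in $M\setminus\operatorname{int}N$, and hence in $N''-N$. Additivity gives $\|N''-N'\|\le\|N''-N\|=0$. ∎

### 5.3 An exhaustion with layers of volume zero

The definition of a saturated submanifold controls only its extensions. These need not contain a prescribed compact set. The next proposition overcomes this restriction.

**Proposition 5.6** (double compression). *Let $N_0$ be saturated and let $K\subset M$ be compact. Then there is a saturated submanifold $N_1$ with*
$$N_0\cup K\subset\operatorname{int}N_1\qquad\text{and}\qquad\|N_1-N_0\|=0 .$$

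*Proof.* By Lemma 5.4, there is a saturated submanifold $N$ with $N_0\cup K\subset\operatorname{int}N$.

*First compression.* Apply Lemma 5.2 to $N$, with $N_0$ as the compact set. We obtain an extension $N^*$ of $N_0$ and a compact set $L\supset N$. Since $N_0$ is saturated, $\|N^*-N_0\|=0$.

By (E), there is a toral submanifold $N'$ with $L\subset\operatorname{int}N'$. Lemma 5.2(3) gives
$$\|N-N_0\|_{N'-N_0}=\|N^*-N_0\|_{N'-N_0}\le\|N^*-N_0\|=0. \tag{5.1}$$

*Second compression.* Apply Lemma 5.2 to $N'$, with $N$ as the compact set. We obtain an extension $N_1$ of $N$, together with a map $r\colon N'\to N_1$ that is the identity on $N$ and maps $N'\setminus N$ into $N_1\setminus N$.

Thus $r$ restricts to a map $N'-N_0\to N_1-N_0$ that is the identity on $N-N_0$. From (5.1) we get
$$\|N-N_0\|_{N_1-N_0}=0 .$$

Since $N$ is saturated, $\|N_1-N\|=0$, and $N_1$ is saturated by Lemma 5.5. Finally, Lemma 3.2 yields
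$$\|N_1-N_0\|\le\|N-N_0\|_{N_1-N_0}+\|N_1-N\|_{N_1-N_0}=0 .\qquad∎$$

**Corollary 5.7.** *There is a toral submanifold $X\subset M$ with injective boundary in $M$ that has the following property. The components of $X$ are pieces of a toral decomposition of $M$ in which all other pieces have simplicial volume zero.*

*Proof.* Start with a saturated submanifold and apply Proposition 5.6 repeatedly, along an exhaustion of $M$ by compact sets. This gives toral submanifolds $N_0,N_1,\dots$ that cover $M$ and satisfy
$$N_i\subset\operatorname{int}N_{i+1},\qquad\|N_{i+1}-N_i\|=0 .$$
By Lemma 3.2, $\|N_j-N_0\|=0$ for all $j\geq1$.

Apply Lemma 5.2 to $N_0$, with the empty set as the compact set. We obtain a toral submanifold $X$ with injective boundary in $M$ and a compact set $L\supset N_0\cup X$. Choose $j\geq1$ with $L\subset\operatorname{int}N_j$. Lemmas 3.2 and 5.2(3) give
$$\|N_j\|\le\|N_0\|_{N_j}+\|N_j-N_0\|=\|X\|_{N_j}\le\|X\| .$$
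On the other hand, additivity gives $\|N_j\|=\|X\|+\|N_j-X\|$. Hence $\|N_j-X\|=0$.

The components of $X$, of $N_j-X$, and of $N_{i+1}-N_i$ for $i\ge j$ form the required decomposition. ∎

### 5.4 The geometric decomposition

It remains to subdivide the pieces and to eliminate all but finitely many spheres.

**Proposition 5.8.** *Let $X$ be as in Corollary 5.7. Then $M$ has a geometric decomposition of volume $\operatorname{vol}X$ with finitely many hyperbolic pieces and finitely many boundary spheres, in which the hyperbolic pieces have injective boundary in $M$. If $\|X\|=0$, then $M$ is a graph manifold.*

*Proof.* Decompose $X$ as in Theorem 2.2(2). The hyperbolic pieces have injective boundary in $X$, and hence in $M$ by Lemma 5.1(1).

Let $W$ be one of the remaining pieces from Corollary 5.7. By Theorem 2.2(3), $\widehat W$ is a connected compact graph manifold. In the interior of one of its Seifert pieces, choose disjoint fibred solid tori, one for each ball of $\widehat W\setminus\operatorname{int}W$. After moving the decomposition by an ambient isotopy of $\widehat W$, each ball lies in the interior of its solid torus. Removing the interiors of fibred solid tori from a Seifert piece leaves a Seifert piece.

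In this way $W$ is cut along tori into finitely many Seifert pieces without boundary spheres, and one once-punctured solid torus for each sphere of $\partial W$.

Now let $S$ be a sphere shared by two of the pieces $W$. The two punctured solid tori adjacent to $S$ together form
$$Q=(D^2\times S^1)\mathbin\#(D^2\times S^1).$$
This is a compact graph manifold with two boundary tori. We replace the two punctured solid tori by the finitely many Seifert pieces of $Q$.

Doing this for all such spheres keeps the decomposition locally finite. The only boundary spheres left lie in $X$, so there are finitely many. This proves the first assertion.

If $\|X\|=0$, we treat the components of $X$ in the same way as the pieces $W$. Then no spheres and no hyperbolic pieces remain. ∎

## 6 Computing the simplicial volume

For closed manifolds, Theorems A, C and D follow from Theorem 2.2, Proposition 3.3 and Corollary 3.5. In that case (E) is trivial, and the proof of Proposition 4.2 applies unchanged. So we assume in their proofs that $M$ is non-compact.

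### 6.1 The volume formula: Proofs of Theorems A and D

*Proof of Theorem D.* Propositions 4.1 and 4.2 show that (1) implies (2). Proposition 5.8 shows that (2) implies (3). Proposition 3.3 and Theorem 2.2(2) show that (3) implies (1). ∎

*Proof of Theorem A.* Let $\mathcal D$ be a geometric decomposition of $M$. Proposition 3.3 gives $v_3\|M\|\le\operatorname{vol}\mathcal D$.

Suppose that the hyperbolic pieces of $\mathcal D$ have injective boundary in $M$. Take finitely many of them and remove collars to make them disjoint. Corollary 3.5, applied to their union, bounds their total volume by $v_3\|M\|$. Hence $\operatorname{vol}\mathcal D=v_3\|M\|$.

If $\|M\|<\infty$, then (E) and (B) hold, and Proposition 5.8 provides such a decomposition with the stated finiteness properties. If $\|M\|=\infty$, then the first inequality shows that every geometric decomposition has infinite volume. The formula holds in both cases. ∎

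**Example 6.1.** Condition (B) must be tested in complements of compact sets, and not only in $M$. The Whitehead manifold is an increasing union of solid tori $T_0\subset T_1\subset\cdots$, so it satisfies (E). It is contractible, so it contains no injective torus.

Each $T_{i+1}-T_i$ is the exterior of the Whitehead link, which is hyperbolic. The manifolds $T_j-T_1$ therefore have unbounded volume and injective boundary in the complement of $T_0$. Thus (B) fails. This recovers the fact, proved in [BF], that the Whitehead manifold has infinite simplicial volume.

### 6.2 The spectrum: Proofs of Theorems B and C

Suppose that $\|M\|<\infty$, and let $X$ be as in Corollary 5.7. Proposition 3.3 and Corollary 3.5 give
$$\|M\|=\|X\|. \tag{6.1}$$

*Proof of Theorem B.* By (6.1) and Theorem 2.2(2), every finite element of $\mathrm{SV}^{\mathrm{lf}}(3)$ belongs to $\mathrm{SV}(3)$. Closed manifolds realise all of $\mathrm{SV}(3)$, and Example 6.1 realises $\infty$. The last assertion follows from the closed case [GMM]. ∎

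*Proof of Theorem C.* Both "if" statements follow from Proposition 3.3.

If $\|M\|=0$, then $\|X\|=0$ by (6.1), and $M$ is a graph manifold by Proposition 5.8.

If $\|M\|<\infty$, take the decomposition of Proposition 5.8. Let $N$ be the union of the finitely many pieces that are hyperbolic or have a boundary sphere. Both pieces adjacent to any sphere belong to $N$, so $\partial N$ consists of tori. The remaining pieces show that $M\setminus\operatorname{int}N$ is a graph manifold. ∎

### 6.3 Proper maps and minimal volume

**Corollary 6.2.** *Let $f\colon M'\to M$ be a proper map of non-zero degree between oriented connected 3-manifolds without boundary. If $M'$ is a graph manifold, then so is $M$. If $M'$ has a geometric decomposition with finitely many hyperbolic pieces, then so does $M$.*

*Proof.* Proper maps preserve local finiteness of chains, so $|\deg f|\cdot\|M\|\le\|M'\|$. Now apply Theorems C and D. ∎

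The *minimal volume* of $M$ is the infimum of the volumes of complete Riemannian metrics with $|\sec|\le1$. Gromov's main inequality bounds $\|M\|$ by a dimensional constant times the minimal volume [Gr, Section 0.5]. In dimension 3 we obtain a qualitative converse.

**Corollary 6.3.** *The minimal volume of an oriented connected 3-manifold $M$ without boundary is zero if and only if $\|M\|=0$. It is finite if and only if $\|M\|<\infty$.*

*Proof.* The "only if" statements follow from Gromov's inequality. For the converses, we apply the collapsing construction of Cheeger and Gromov [CG] to the decomposition of Theorem C. All metrics below are flat products near the boundary.

By shrinking the fibres, one gives each compact Seifert piece a metric with $|\sec|\le1$ whose volume and boundary area are arbitrarily small.

Let $g_0$ and $g_1$ be flat metrics on a torus, of areas $a_0$ and $a_1$. They can be joined by a neck of length at least 1, with $|\sec|\le1$ and volume at most $C(a_0+a_1)$, where $C$ is universal. Indeed, shrink $g_0$ exponentially to $\delta^2g_0$, interpolate slowly to $\delta^2g_1$, and expand exponentially to $g_1$. The curvature of the middle part does not depend on $\delta$, while its volume tends to zero with $\delta$.

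Insert such a neck at every torus of the decomposition, and choose the volumes and boundary areas of the Seifert pieces to be summable. The resulting metric is complete, since the pieces are compact and the necks have length at least 1. For a graph manifold, its volume can be made arbitrarily small. In the situation of Theorem C(2), we also equip $N$ with any metric satisfying $|\sec|\le1$, and the total volume is finite. ∎

### 6.4 Related problems

Our proof uses the gap for compact 3-manifolds (in Lemma 5.4), Gabai's theorem and the loop theorem. The equality $\mathrm{SV}^{\mathrm{lf}}(d)=[0,\infty]$ of [HL2] shows that for $d\ge4$ finite simplicial volume is in general not carried by a compact submanifold as in (6.1).

For closed manifolds, we do not know whether negative or non-positive sectional curvature forces a gap depending only on the dimension. Even positivity is not understood in general. A conjecture attributed to Gromov predicts it for non-positive sectional curvature and negative Ricci curvature; see [CW] for partial results. The methods of this article do not address either question.
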